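# The Lense–Thirring precession of a hot fluid torus and the spin of M87\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 11-year swing of the jet of M87\* has been reproduced with the Lense–Thirring precession of a test particle, or of a disk assumed to be rigid. Those models admit both senses of rotation of the gas, and spin parameters as low as 0.06. Here, the precession is derived from the relativistic Euler equations for a torus of constant specific angular momentum in the Kerr metric. The equations are linearized in the tilt, but rigidity is not assumed and no expansion in spin or thickness is made. The precession frequency obeys a maximum principle, which turns the rigid-body estimate into a one-sided bound. The theory is applied to hot tori, whose aspect ratio reaches $1/3$ somewhere. For a mass of $6.5\times10^9M_\odot$, a hot counter-rotating torus needs more than 15 years to precess, whatever the spin, and is therefore excluded. A hot co-rotating torus lying within 100 gravitational radii can match the measured period only if the spin parameter exceeds 0.2. Hot co-rotating tori with exactly that period are shown to exist.

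## 1. Introduction

This paper deals with the Lense–Thirring (LT) precession of the gas around the supermassive black hole M87\*, and with what its period reveals about the hole's spin. Radio monitoring indicates that the jet axis sweeps a cone of half-aperture $1.25^\circ\pm0.18^\circ$ with period $P_{\rm obs}=11.24\pm0.47$ yr [1]. The hole's mass is $M=(6.5\pm0.7)\times10^9M_\odot$ [2].

Iorio [3] reproduced this motion with the first post-Newtonian precession of one effective particle, placed at about 15 gravitational radii from a hole of spin parameter 0.9375. He later added the quadrupole and second post-Newtonian terms [4, 5], while Wei et al. [6] used exact Kerr geodesics. Cui and Lin [7] treated an extended disk with the rigid-body average of [8, 9]. They found effective radii of at most 14.1 and 16.1 gravitational radii for co-rotating and counter-rotating gas, respectively. As in [6], the magnitude of the spin parameter was bounded below by about 0.06. These works leave the sense of rotation open. The question matters, because some analyses of the Event Horizon Telescope data favor counter-rotation [10, 11].

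None of these models solves the equations of motion of the gas. The standard analytical description of a thick flow is the torus of constant specific angular momentum [12, 13], whose oscillations were studied in [14, 15]. Its precession frequency has been obtained to second order in the thickness [16, 17]. As pointed out in [17], that expansion cannot be applied to large tori, such as those needed for a hot flow.

Here, the restriction on the thickness is removed. The temperature of the gas then yields constraints on both the sense and the magnitude of the spin. The tools are classical: relativistic potential flow [18], Duffin's variational theory of quadratic eigenvalue problems [19], and Barta's method for bounding a lowest eigenvalue [20]. Expanding about a rigid tilt is also familiar from thin-disk theory [21]. To my knowledge, the resulting bounds for thick Kerr tori and their consequences for M87\* are new.

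The notation is as follows. Units with $G=c=M=1$ are used, so that the unit of time is $1.0145\times10^{-3}M_{6.5}$ yr, where $M_{6.5}:=M/(6.5\times10^9M_\odot)$. The gas rotates towards increasing $\phi$. The spin parameter $a\in[-1,1]$ is positive for co-rotation and negative for counter-rotation. In Boyer–Lindquist coordinates,

$$\mu:=\cos\theta,\quad s:=\sin^2\theta,\quad \Delta:=r^2-2r+a^2,\quad \Sigma:=r^2+a^2\mu^2,\quad \mathcal A:=(r^2+a^2)^2-a^2s\Delta .$$

The rest-mass density, pressure, specific enthalpy and four-velocity are $\varrho$, $p$, $h$ and $u^\alpha$.

Section 2 develops the theory of the precession mode. Section 3 applies it to M87\*. Section 4 collects the results and their limitations.

## 2. Analytical modeling of the Lense–Thirring precession of a fluid torus

Consider an isentropic test fluid with $p\propto(h^2-1)^{N+1}$, $N>1$. This is a polytrope of index $N$ when $h-1\ll1$. Since $\varrho=dp/dh$, one has $f:=\varrho/h\propto(h^2-1)^N$.

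For a torus with constant $\ell:=-u_\phi/u_t$, the momentum $hu_\alpha$ is a constant multiple of $k_\alpha=(-1,0,0,\ell)$ [12]. Hence $h^2=U/U_s$, where $U_s$ is the surface value of

$$U:=-k^\alpha k_\alpha=\frac1\Sigma\left[\frac{(r^2+a^2-a\ell)^2}{\Delta}-\frac{(\ell-as)^2}{s}\right].\tag{1}$$

Only closed, bound tori ($U_s>1$) are considered, and $f$ is normalized to $(U-U_s)^N$. From Equation (1),

$$\Sigma\,\partial_\mu U=-2\mu\left[\ell^2/s^2+a^2(U-1)\right],\qquad (U-1)\Delta\big|_{\mu=0}=2r-\ell^2+2(\ell-a)^2/r .\tag{2}$$

The gas at the pressure maximum follows a circular geodesic. Thus $\ell$ is at least the minimum of $(r^2-2a\sqrt r+a^2)/(r^{3/2}-2\sqrt r+a)$ over such orbits [22]. This minimum decreases with $a$, and equals 3.49 at $a=0.2$ and 2 at $a=1$.

The quantity $D:=\Sigma(U-U_s)$ separates:

$$D=T(r)-\eta^2,\qquad \eta^2:=\mu^2\left[\frac{\ell^2}{s}+a^2(U_s-1)\right],\qquad T=(U_s-1)\frac{r(r-r_a)(r-r_{\rm in})(r_{\rm out}-r)}{\Delta}.\tag{3}$$

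Here $r_a<r_{\rm in}<r_{\rm out}$ are the roots of

$$(U_s-1)r^3-2U_sr^2+\tilde\ell^2r-2(\ell-a)^2,\qquad \tilde\ell^2:=\ell^2+a^2(U_s-1).$$

The last two are the edges of the torus. The first does not lie inside the horizon, because $T\Delta\ge0$ on the horizon. A cusp ($r_a=r_{\rm in}$) is excluded, but may be approached arbitrarily closely.

Define

$$m:=(r_a+r_{\rm in})/2,\qquad y:=r/m,\qquad z:=r_{\rm out}/m .$$

Vieta's relations read

$$U_s-1=\frac{2}{2m+r_{\rm out}-2},\qquad \frac{\tilde\ell^2}{U_s-1}=r_ar_{\rm in}+2mr_{\rm out},\qquad \frac{2(\ell-a)^2}{\tilde\ell^2}=\left(\frac1{r_a}+\frac1{r_{\rm in}}+\frac1{r_{\rm out}}\right)^{-1}.\tag{4}$$

Since $m>1$ and $\ell\ge2$, the first gives $\tilde\ell^2/\ell^2\le1+1/(2z)$. The third, with $1/r_a+1/r_{\rm in}\ge2/m$, then gives the first of the inequalities

$$\sqrt m\ge2-\frac{2a}{\ell},\qquad (U-1)\Delta\le2r,\qquad \frac{4mz}{z+2}\le\tilde\ell^2\le4m .\tag{5}$$

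The second follows from the first and Equation (2). The third holds for $m\ge4/3$, and follows from Equation (4) with $0<r_ar_{\rm in}\le m^2$. For $m>2$, Equations (3)–(4) and the bound on $\tilde\ell^2/\ell^2$ also give

$$t:=\frac{T}{\ell^2}\le\frac{(y-1)^2}{2(y-2/m)} .\tag{6}$$

The equilibrium has no vorticity, so perturbations that preserve circulation satisfy $\delta(hu_\alpha)=\partial_\alpha\psi$. Linearizing $h^2=-(hu^\alpha)(hu_\alpha)$ and $\nabla_\alpha(fhu^\alpha)=0$ yields

$$\nabla_\alpha\left(f\nabla^\alpha\psi-2f_U\,k^\alpha k^\beta\partial_\beta\psi\right)=0,\qquad f_U:=df/dU .\tag{7}$$

A tilt whose node advances at the rate $\omega$ has azimuthal number one and frequency $\omega$. Its meridional amplitude $\chi(r,\mu)$ is odd in $\mu$. For such $\psi$, Equation (7) is the Euler–Lagrange equation of

$$Q_\omega[\chi]=\int\left\{f\left[\Delta\chi_r^2+s\chi_\mu^2+\left(\frac1s-I\right)\chi^2\right]-\frac{2f_U}{\Sigma}\left(\frac\ell s+q\right)^2\chi^2\right\}dr\,d\mu .\tag{8}$$

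The integral extends over the upper half of the cross-section, and

$$I:=\frac{[(r^2+a^2)\omega-a]^2}{\Delta}+2a\omega-a^2\omega^2s,\qquad q:=\frac{2ar-a^2\ell-\omega(\mathcal A-2a\ell r)}{\Delta}.\tag{9}$$

Note that $I\ge0$ if $0\le a\omega\le2$, and that $\mathcal A-2a\ell r$ is positive because $u^t$ is. No boundary condition is imposed at the free surface, where $f=0$.

Let $\Lambda(\omega)$ be the infimum of $Q_\omega[\chi]/\int f_U\chi^2$, taken over the closure of the smooth odd functions in the norm $\int(f|\nabla\chi|^2+f_U\chi^2)$. Near the surface, $f$ and $f_U$ behave as the powers $N$ and $N-1$ of the distance $\delta$ from it. Hardy's inequality [23],

$$\int\delta^{N-2}\chi^2\le{\rm const}\int\delta^N\left(|\nabla\chi|^2+\chi^2\right),$$

together with Rellich's theorem in the interior, makes the embedding in $L^2(f_U)$ compact. The infimum is therefore attained. As usual for a ground state, the minimizer is unique up to a factor, and it is the only eigenfunction without nodes in $\mu>0$.

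For each $\chi$, $Q_\omega[\chi]$ is quadratic in $\omega$ with a negative leading coefficient. Thus $\Lambda$ is concave and tends to $-\infty$ as $|\omega|\to\infty$.

Suppose that $\Lambda$ is positive somewhere. Then it has exactly two zeros $\omega_-<\omega_+$, which are the frequencies of the only two nodeless modes. Every $Q_\omega[\chi]$ has two real roots, the lower of which, $\omega_-[\chi]$, does not exceed $\omega_-$. Equality holds for the mode itself, whence

$$\omega_{\rm LT}:=\omega_-=\max_\chi\,\omega_-[\chi].\tag{10}$$

Moreover, all odd modes with azimuthal number one then have real frequencies. Indeed, the frequency of a mode $\chi_1+i\chi_2$ is a root of $Q_\omega[\chi_1]+Q_\omega[\chi_2]$, and both roots of this quadratic are real.

To determine the sign of $\Lambda$, put $\chi=v\cot\theta$. One integration by parts, with $\partial_\mu(s\,\partial_\mu\cot\theta)=\cot\theta/s$ and Equation (2), gives the exact identity

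$$Q_\omega=\int\frac{\mu^2}{s}\,\frac{D^{N-1}}{\Sigma^N}\left[D\left(\Delta v_r^2+sv_\mu^2\right)-Vv^2\right]dr\,d\mu,\tag{11}$$

$$V:=DI+2N\left[\frac{2\ell q}{s}+q^2-a^2(U-1)\right].\tag{12}$$

If $V<0$ everywhere, then $\Lambda>0$. If $V>0$ everywhere, the choice $v=1$ shows that $\Lambda<0$.

Three limits identify $\omega_-$ as the LT frequency.

- For $a=\omega=0$, $V$ vanishes identically. The mode is $\chi=\cot\theta$, which is a rigid tilt of the whole torus.
- When the torus shrinks to a ring, the condition $V=0$ becomes $(\ell+q)^2=\ell^2+a^2(U-1)$. Its lower root is the geodesic nodal frequency $2a/r^3-3a^2/(2r^{7/2})+\dots$, whose first term is the model of [3].
- To first order in $a$ and $\omega$, integration by parts in $\mu$ gives $Q_\omega[\cot\theta]=-(2/\ell)\int fq\,dr\,d\mu$. Its root is the average of $2a/r^3$ with the angular momentum density $fr^4/\Delta$ as weight. This is the rigid-body formula [8, 9].

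Thus $\omega_-[\cot\theta]$ extends the rigid-body frequency to any spin, and Equation (10) says that it errs on one side only. A co-rotating torus precesses at least as fast as this estimate, and a counter-rotating one at most as fast.

Finally, **every counter-rotating torus has an LT mode**, whatever its size. For $a<0$, Equation (5) gives $r>m>4$. At $\omega=0$, one then has $-2\ell<q<0$ and $\Sigma\le2\Delta$, so that

$$DI=a^2D/\Delta<2a^2(U-1).$$

Hence $V<0$ and $\Lambda(0)>0$. In particular $\omega_{\rm LT}<0$, so the torus precesses in the sense of the hole's rotation.

## 3. Application to the accretion flow of M87\*

The analysis rests on the following assumptions.

- The jet follows the axis of the gas, as in [1, 3, 7]. The tilt is small enough for linear theory, and the measured period is $P=2\pi/|\omega_{\rm LT}|$.
- The gas forms a torus of the kind described in Section 2, free of external torques. Its index is $N=3/2$, as appropriate when non-relativistic ions supply the pressure. Then $p/\varrho=(h^2-1)/(5h)$.
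- The torus is *hot*, meaning that
$$\mathcal H:=\max_{\mu=0}\sqrt{rp/\varrho}\ \ge\ 1/3 .\tag{13}$$
The square root is the ratio of the isothermal sound speed to the Keplerian speed, which is the usual measure of the aspect ratio. Advection-dominated flows reach $rp/\varrho\simeq2/5$ [24], well above the required $1/9$.

It will be shown that hot tori obey

$$-4.2\times10^{-4}<\omega_{\rm LT}<0\qquad\text{for }-1\le a<0,\tag{14}$$

$$0<\omega_{\rm LT}<\frac{2a}{17m^3}\qquad\text{for }0<a\le0.2,\quad r_{\rm out}\le100 .\tag{15}$$

The existence of the mode is part of the second statement.

*Size of a hot torus.* For $a\le0.2$, one has $\ell>3.48$, and Equation (5) gives $m>3.55$. Hence $2/m<0.57$. On the equator, Equations (3)–(4) and $\Delta\ge r(r-2)$ yield

$$\frac{rp}{\varrho}<\frac{2(y-1)^2(z-y)}{5(z+2)\,y\,(y-0.57)} .$$

The right-hand side increases with $z$. At $z=8$ it is below $1/9$, because $9y^3-65y^2+138.75y-72$ is positive for $y\ge1$; its minimum there is 1.3, at $y\simeq3.22$. Thus Equation (13) forces

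$$z>8 .\tag{16}$$

It is convenient to replace $\mu$ with $\eta$. With $e:=a^2(U_s-1)/\ell^2$,

$$\frac{\mu^2\,d\mu}{s\,\Sigma^{3/2}}=\frac{j\,s^{3/2}\eta^2\,d\eta}{\ell^3r^3},\qquad j:=\frac{(r^2/\Sigma)^{3/2}}{(1+es)^{1/2}(1+es^2)}\le1,\qquad \frac1s\le1+\frac{\eta^2}{\ell^2}.\tag{17}$$

*Counter-rotating tori.* Let $b:=-a>0$ and $\varpi:=4.2\times10^{-4}$. Since $\Lambda(0)>0$, Equation (14) follows if $Q_{-\varpi}[\cot\theta]<0$.

Equation (5) gives $\ell\le2\sqrt m$, and therefore $b\le m-2\sqrt m$. Together with $b\le1$, this implies

$$b/\sqrt m\le\sqrt2-1,\qquad b/m^3\le(1+\sqrt2)^{-6}<0.005051 .$$

Equations (4), (5) and (16) also give $\ell^2>3.18\,m$, so that $b/(2\ell)<0.117$.

At $\omega=-\varpi$, drop the non-negative terms $DI$ and $3q^2$ from $V$. Then use $\mathcal A\ge r^4$ and $(U-1)\Delta\le2r$ to obtain

$$V\ge\frac{6\ell}{s\Delta}\left(\varpi r^4-2br-\frac{b^2r}{\ell}-b^2\ell\right)\ge\frac{6\ell\varpi r^4}{s\Delta}\,\varphi(y),\qquad \varphi:=1-\frac{27}{y^3}-\frac{10}{y^4}.$$

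The function $\varphi$ changes sign once, at $y_0\simeq3.114$. This point lies inside the torus, since $r_{\rm in}<2m$. By Equations (11) and (17), it suffices to prove that

$$\int_{r_{\rm in}}^{r_{\rm out}}\frac r\Delta\,K\varphi\,dr>0,\qquad K:=\int_0^{\sqrt T}js^{1/2}\eta^2D^{1/2}\,d\eta .\tag{18}$$

The weight $\eta^2D^{1/2}d\eta$ has total mass $\pi T^2/16$, and the mean of $\eta^2$ under it is $T/2$. Hence $K\le\pi T^2/16$ everywhere. For $y>y_0$, one has $b/r<0.081$ and $e<0.0042$, so $j>0.98$. Jensen's inequality then gives

$$K\ge0.98\,\frac{\pi T^2}{16}\left(1+\frac t2\right)^{-1/2}\qquad(y>y_0).$$

Now compare $T$ with $T_0:=(y-1)^2(8-y)/(y-\tfrac12)$. One has $z>8$ and

$$\frac1{r-r_a}+\frac1{r-r_{\rm in}}\ge\frac2{r-m},\qquad \frac{\Delta'}{\Delta}-\frac1r\le\frac1{r-2}\le\frac1{r-m/2}.$$

Therefore $T/T_0$ and $(y-\tfrac12)r/\Delta$ are both non-decreasing for $y<8$.

Let $X$ and $X_0$ denote $T$ and $T_0$ divided by their values at $y_0$. Then $X\le X_0$ below $y_0$, and $X\ge X_0$ between $y_0$ and 8. Furthermore, $t=t(y_0)X$, with $t(y_0)<0.856$ by Equation (6), and $X_0<1.29$. The function $X^2[1+t(y_0)X/2]^{-1/2}$ increases with $X$, so it is at least $0.80X_0^2$ for $y_0<y<8$.

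The region $y>8$ contributes positively and can be discarded. Equation (18) therefore holds if $0.98\times0.80\,J_+>J_-$, where

$$J_-:=-\int_1^{y_0}R\,dy,\qquad J_+:=\int_{y_0}^8R\,dy,\qquad R:=\frac{(y-1)^4(8-y)^2}{(y-\frac12)^3}\,\varphi(y).$$

These integrals of a rational function contain no free parameter. Their values are $J_-\simeq38.5$ and $J_+\simeq54.1$. As an aid to checking them:

- at $y=1.25,1.5,\dots,3$, $-R$ equals 7.14, 23.70, 32.30, 32.00, 26.52, 18.84, 10.74, 3.16;
- at $y=3.5,4,\dots,7.5$, $R$ equals 8.90, 16.29, 19.51, 19.42, 16.95, 13.03, 8.54, 4.33, 1.21.

Since $0.784\,J_+>42$, Equation (14) follows.

*Co-rotating tori.* Let $0<a\le0.2$ and $r_{\rm out}\le100$. At $\omega=0$, Equation (5) gives $a\ell<r$ and

$$2\ell q/s-a^2(U-1)\ge2ar(\ell-a)/\Delta>0 .$$

Hence $\Lambda(0)<0$. Equation (15) then follows if $\Lambda(\omega)>0$ at

$$\omega=2a/(17m^3)<5.26\times10^{-4}.$$

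This value of $\omega$ is used throughout the argument. A trial function cannot prove such an inequality, so $Q_\omega$ must be bounded from below for all $v$.

First, $V$ is bounded from above. Write $q=q_1-q_2$, with $q_1:=(2ar-a^2\ell)/\Delta$. Both terms are positive, so $q^2\le q_1^2+q_2^2$. Equations (5) and (9) give

$$I\le\frac{a^2+\omega^2(r^2+a^2)^2}{\Delta},\qquad \frac{a^2D}{\Delta}\le3a^2(U-1),\qquad D\le\frac{2r^3}{\Delta},$$

$$3q_1^2\le\frac{6a^2\ell^2}{\Delta},\qquad \omega(r^4-2a\ell r)\le q_2\Delta\le\omega(r^2+a^2)^2 .$$

Inserting these in Equation (12), with $\omega\ell<0.002$, yields

$$V\le\frac{6\ell\omega r^4}{s\Delta}\left(\frac{17.04}{y^3}-1+\vartheta\right),\qquad \vartheta:=\left(3.04+\frac{2.02}{r}\right)\frac{\omega r^4}{6\ell\Delta}.\tag{19}$$

In addition,

$$\frac{\omega r^4}{6\ell\Delta}\le3.18\times10^{-4}\,\frac{y^3}{y-0.57}.\tag{20}$$

Thus $\vartheta<0.04$ for $y\le6$. Direct evaluation with $r\le100$ gives $\vartheta<0.8$ everywhere, so that $V<0$ for $y\ge6$.

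Next, the gradient terms are used to compensate the region where $V>0$. By Equation (17),

$$\ell^3Q_\omega=\int\eta^2D^{1/2}\left[D(Av_r^2+Bv_\eta^2)-Cv^2\right]dr\,d\eta .$$

With $j_0:=0.994<j/(1+e)$, the coefficients satisfy

$$A\ge j_0s^{3/2}\Delta/r^3,\qquad B\ge j_0\ell^2/r^3,\qquad C=js^{3/2}V/r^3 .$$

Take a Lipschitz function $g(r)$ that vanishes for $y\ge6$, and set

$$\gamma:=\frac{r^3g^2}{j_0\Delta},\qquad \beta:=\frac{g'-\gamma}{6},\qquad (F^r,F^\eta):=\eta^2D^{3/2}\,(-g,\ \beta\eta).$$

The field $F$ vanishes on the boundary, so $\int{\rm div}(Fv^2)=0$. Completing squares gives

$$\int\eta^2D^{3/2}(Av_r^2+Bv_\eta^2)\ \ge\ \int\left[-{\rm div}F-\eta^2D^{3/2}\left(\frac{g^2}{A}+\frac{\beta^2\eta^2}{B}\right)\right]v^2 .$$

Direct differentiation shows that

$$-{\rm div}F=\eta^2D^{1/2}\left[\gamma D+\tfrac32gT'+\tfrac12T(g'-\gamma)\right].$$

For $y\le6$, Equation (6) gives $t\le\tau(y):=(y-1)^2/(2y-1.14)<2.4$. Put $x:=\eta^2/T$. Then

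$$s^{-3/2}\le1+\tfrac32tx+\tfrac38t^2x^2,\qquad x(1-x)\left(\tfrac32+\tfrac38tx\right)\le\tfrac12,$$

whence $Ds^{-3/2}\le D+tT/2$. Also $D\eta^2\le T^2/4$. It follows that $\ell^3Q_\omega\ge\int\eta^2D^{1/2}Ev^2$, where

$$E:=\tfrac12(3gT'+Tg')-\tfrac12(1+t)T\gamma-\frac{r^3T^2\beta^2}{4j_0\ell^2}-C .\tag{21}$$

For $y>6$, $E=-C>0$. For $y\le6$, choose

$$g=\frac{12\ell\omega m\,(y-1)W}{(U_s-1)(r-m)^2(r_{\rm out}-r)},\qquad W:=0.15\,\frac{36-y^2}{y^2}.$$

Define $\lambda:=(r-r_a)(r-r_{\rm in})/(r-m)^2\in[0,1]$, which obeys $d\lambda/dy=2(1-\lambda)/(y-1)$. Let $n_0:=6\ell\omega r/\Delta$. Then $gT=2n_0m\lambda(y-1)W$, and the terms of Equation (21) satisfy

$$\frac{3gT'+Tg'}{2n_0}\ge\lambda\left\{(y-1)W_y+W\left[2+\frac{1.29}{y-0.57}-\frac{2(y-1)}{8-y}\right]\right\}+6(1-\lambda)W,\tag{22}$$

$$\frac{T\gamma}{n_0}\le\lambda\,\frac{0.85\,y^2W^2}{(y-0.57)(8-y)},\qquad \frac{r^3T^2\beta^2}{4j_0\ell^2n_0}\le\lambda\,\frac{0.084}{y(y-0.57)},\tag{23}$$

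$$\frac C{n_0}\le S:=\left(\frac{17.04}{y^3}-0.96\right)\times\begin{cases}1,&y\le y_1,\\ 0.37+1.03/y,&y\ge y_1,\end{cases}\tag{24}$$

where $y_1\simeq2.609$ is the zero of the first factor in $S$. These estimates are obtained as follows.

- Equation (22) uses $z>8$ and $m(\Delta'/\Delta-1/r)\le1/(y-0.57)$.
- The first of Equations (23) uses $U_s-1\ge2/[m(z+2)]$, $(z+2)/(z-y)\le10/(8-y)$ and $12\ell\omega m<0.08443$.
- For the second, $6T\beta=2n_0\lambda\xi$, where
$$\xi=(y-1)W_y-W+\frac{(y-1)W}{z-y}-\frac{T\gamma}{2n_0\lambda}.$$
The last term is at most $4.22/y^3$ in magnitude, so $|\xi|\le16.2/y^2$. Equation (20) completes the estimate.
- Equation (24) follows from Equation (19). For $y\ge y_1$, it uses $js^{1/2}\ge j_0\sqrt{2y-1.14}/y$, with the concave square root bounded below by its chord on $[2.6,6]$.

The resulting lower bound for $E/n_0$ is affine in $\lambda$. At $\lambda=0$ it equals $6W-S$, which is positive. At $\lambda=1$, after multiplication by $y^3$, it is at least

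$$\mathcal E=\left[10.8-0.3y^3-0.3y(y-1)\nu-y^3S\right]+w-\frac{0.084\,y^2}{y-0.57},\tag{25}$$

where

$$\nu:=\frac{36-y^2}{8-y}<5.42,\qquad w:=(0.1415-0.052\,\tau)\,\frac{y(36-y^2)}{y-0.57}.$$

On $[1,6]$, $w$ is non-negative and decreasing. Also $\nu\le5$ for $y\ge4$. The square bracket in Equation (25) is therefore bounded below by

$$\begin{aligned}
&0.66y^3-1.626y^2+1.626y-6.24, && 1\le y\le y_1,\\
&0.0552y^3-0.6372y^2+1.626y+4.495-17.56/y, && y_1\le y\le4,\\
&0.0552y^3-0.5112y^2+1.5y+4.495-17.56/y, && 4\le y\le6 .
\end{aligned}$$

On their respective ranges, the first and third cubics increase and the second decreases. The quantity subtracted last in Equation (25) is convex. Values at end points thus suffice to give the following bounds.

| Range of $y$ | Bracket $\ge$ | $w\ge$ | Subtracted term $\le$ | $\mathcal E\ge$ |
|---|---|---|---|---|
| $[1,\,1.75]$ | −5.58 | 6.30 | 0.29 | 0.43 |
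| $[1.75,\,2]$ | −4.84 | 5.51 | 0.29 | 0.38 |
| $[2,\,2.3]$ | −4.22 | 4.73 | 0.29 | 0.22 |
| $[2.3,\,y_1]$ | −3.08 | 4.04 | 0.29 | 0.67 |
| $[y_1,\,3]$ | −1.64 | 3.28 | 0.40 | 1.24 |
| $[3,\,3.5]$ | −1.12 | 2.44 | 0.40 | 0.92 |
| $[3.5,\,4]$ | −0.69 | 1.70 | 0.40 | 0.61 |
| $[4,\,6]$ | 1.45 | 0 | 0.56 | 0.89 |

Hence $E>0$ throughout the torus. The inequality for $Q_\omega$ extends by density from smooth functions to the minimizer. So $\Lambda(\omega)>0$, which proves Equation (15).

*Comparison with the measured period.* With $m>3.55$, Equations (14)–(15) become

$$P>15.1\,M_{6.5}\ {\rm yr}\qquad(-1\le a<0),\tag{26}$$

$$P>\frac{2.42\,M_{6.5}}{a}\ {\rm yr}\qquad(0<a\le0.2,\ r_{\rm out}\le100).\tag{27}$$

The upper end of the measured range is 11.71 yr. Equation (26) therefore excludes every hot counter-rotating torus, at every spin, provided that $M>5.1\times10^9M_\odot$.

At the nominal mass, Equation (27) gives $P>12.1$ yr, while for $a=0$ there is no precession. Hence $a>0.2$ is required. Taking the longest period together with the lowest mass in the quoted ranges weakens this only to $a>0.18$.

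*Existence of a matching torus.* It remains to check that a hot torus can have the measured frequency, $\omega_0=5.67\times10^{-4}$. Consider the following continuous family. With $r_{\rm out}=3.3\ell^2$, the pair $(a,\ell)$ moves from $(0,4)$ to $(15/16,4)$ and then to $(15/16,5/2)$. After that, $r_{\rm out}$ is reduced to 13. All these tori are closed and have no cusp, because $\ell$ is at least the marginally bound value $2(1+\sqrt{1-a})$ [12, 13].

They are also hot. On the equator, write $U=1+n(r)\,r^2/\Delta$, with $n$ given by Equation (2). For $r\ge2$, the factor $r^2/\Delta$ decreases and exceeds $U$, so

$$rp/\varrho\ge r\,[n(r)-n(r_{\rm out})]/5 .$$

On the first two legs, this exceeds $0.112>1/9$ at $r=1.5\ell^2$. On the third leg, $\mathcal H$ increases with $r_{\rm out}$, and the last torus has $rp/\varrho=0.126$ at $r=4$.

Along the family,

$$\partial_\omega Q_\omega=\int\frac{4f_U}{\Sigma\Delta}\left[\frac D3(2ar-\omega\mathcal A)+\left(\frac\ell s+q\right)(\mathcal A-2a\ell r)\right]\chi^2\,dr\,d\mu$$

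is positive for $0\le\omega\le\omega_0$. For $r\ge3$, this follows from $\ell/s+q>\ell/2$, $\mathcal A-2a\ell r>\mathcal A/2$ and $\omega D<0.07$. Radii $r<3$ occur only when $a=15/16$. There, Equation (5) gives $r>25/16$ and $2ar-a^2\ell>0.7>\omega\mathcal A$, so both terms are positive.

The first torus has $\Lambda(0)=0$, and hence $\Lambda(\omega_0)>0$. For the last one, the expression

$$2ar-a^2\ell-a^2r/\ell-\omega_0(r^2+a^2)^2$$

is concave in $r$, and is positive at $r=25/16$ and at $r=13$. By Equations (5) and (12), $V>0$ throughout that torus, so $\Lambda(\omega_0)<0$.

The simple eigenvalue $\Lambda$ depends continuously on the torus. Some member of the family thus has $\Lambda(\omega_0)=0$ and $\Lambda'(\omega_0)>0$. For this hot co-rotating torus, $\omega_{\rm LT}=\omega_0$ exactly.

## 4. Summary and conclusions

The LT precession of a torus of constant specific angular momentum was treated as a normal mode of the relativistic Euler equations in the exact Kerr metric. Its frequency is given by the maximum principle of Equation (10), which contains the effective-particle and rigid-body models as limits. The mode exists for every counter-rotating torus considered here, and for the co-rotating ones specified in Section 3.

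For M87\*, the earlier analyses of the period allowed either sense of rotation and $|a|\gtrsim0.06$ [6, 7]. If the gas is a hot torus, counter-rotation is excluded at all spins. Co-rotation requires $a>0.2$ at the nominal mass, for tori within 100 gravitational radii. The reason is that a closed torus can confine hot gas only by being radially extended, and this slows its precession. The measured period is attained by some hot co-rotating tori. The bounds are not claimed to be sharp.

These results use a condition on the temperature that [6, 7] do not need, and they concern an idealized flow. Other rotation laws, viscosity and accretion are not covered. Tori of this kind can also be unstable to even-parity perturbations [14], which decouple from the tilt at linear order. The spin bound is independent of the larger one inferred from the jet power [25], which admits both senses of rotation.

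If the counter-rotation favored in [10, 11] is confirmed, the jet's motion cannot be the free precession of such a hot torus. A different flow structure, electromagnetic torques [26] or a stochastic wobble [27] would then have to be invoked.

## Data availability

Only the published measurements quoted above were used. No simulations were performed.
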